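\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,tikz}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Groth}{\mathfrak{G}^{(\beta)}}
\newcommand{\Schub}{\mathfrak{S}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\wt}{{\tt wt}}
\newcommand{\pipes}{{\sf Pipes}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cH}{\mathcal H}
\newcommand{\mydef}[1]{{\bf #1}}
\newcommand{\tile}[1]{\begin{tikzpicture}[x=1.5em,y=1.5em,baseline=.45em]
\draw[thick](0,0)rectangle(1,1);
\draw[thick,rounded corners,blue] #1;
\end{tikzpicture}}

\begin{document}

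\title{Bumpless Pipe Dreams One Tile at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Building on work of Lascoux, Weigandt (2021) expressed each $\beta$-double Grothendieck polynomial as a weighted sum over bumpless pipe dreams. Earlier proofs of this formula pass through transition equations or through a Yang--Baxter equation for a colored lattice model. We derive it directly from the divided difference definition. We attach an explicit function of one variable to each edge of the grid and lay the tiles one at a time. All that must be checked about the tile weights is three one-line identities.
\end{abstract}

\maketitle

\section{Introduction}

The double Grothendieck polynomials of Lascoux and Sch\"utzenberger \cite{LS82} are obtained by applying divided difference operators to a single product. Lascoux \cite{Lascoux} found a formula for them in terms of alternating sign matrices. Weigandt \cite{Weigandt} recast it as a K-theoretic version of the bumpless pipe dream formula of Lam, Lee, and Shimozono \cite{LLS}, and gave a complete proof by means of transition equations. Buciumas and Scrimshaw \cite{BS} then gave a shorter proof, which rests on a Yang--Baxter equation verified by computer.

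In this article we prove the full formula, with both sets of variables and with $\beta$ arbitrary, by a calculation inside a single cell of the grid. The only facts we quote are the standard relations among divided difference operators and the standard basis of the Demazure algebra. We begin with the statement.

\subsection{Bumpless pipe dreams}
\label{s:bpd}

We work in the $n\times n$ grid, with $(i,j)$ denoting the cell in row $i$ from the top and column $j$ from the left. There are six tiles.
\[
\begin{array}{c@{\quad}c@{\quad}c@{\quad}c@{\quad}c@{\quad}c}
\tile{(0,0)}&
\tile{(.5,0)--(.5,1)}&
\tile{(.5,0)--(.5,.5)--(1,.5)}&
\tile{(0,.5)--(.5,.5)--(.5,1)}&
\tile{(0,.5)--(1,.5)}&
\tile{(0,.5)--(1,.5) (.5,0)--(.5,1)}\\[.6em]
\text{blank}&\text{vertical}&\text{downward elbow}&\text{upward elbow}&\text{horizontal}&\text{crossing}
\end{array}
\]
A \mydef{bumpless pipe dream} (BPD) is a filling of the grid by these tiles in which pipes match along shared edges, every bottom and right boundary edge meets a pipe, and no top or left boundary edge does. We think of pipes as traveling north and east.

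Label the pipes of a BPD $\cP$ by $1,\ldots,n$ along the bottom boundary, from left to right. Carry the labels along the pipes, with the rule that \emph{at a crossing tile, the larger label leaves to the north and the smaller to the east}. The labels on the right boundary, read from top to bottom, form a permutation $\partial(\cP)\in S_n$. This is the \mydef{Demazure product} of $\cP$; see \cite[Section~2.3]{Weigandt} and Remark~\ref{rem:word}. Let $\pipes(w)$ be the set of BPDs with $\partial(\cP)=w$.

\subsection{The formula for $\beta$-double Grothendieck polynomials}

Let $D(\cP)$ be the set of cells where $\cP$ has a blank tile, and $U(\cP)$ the set where it has an upward elbow. With $x\oplus y=x+y+\beta xy$, put
\[
\wt(\cP)=\prod_{(i,j)\in D(\cP)}\beta(x_i\oplus y_j)\prod_{(i,j)\in U(\cP)}\bigl(1+\beta(x_i\oplus y_j)\bigr).
\]
The definition of the $\beta$-double Grothendieck polynomial $\Groth_w$ is recalled in Section~\ref{s:groth}.

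\begin{theorem}[{\cite[Theorem~1.1]{Weigandt}}]
\label{thm:main}
For every $w\in S_n$,
\[
\Groth_w(\mathbf x;\mathbf y)=\beta^{-\ell(w)}\sum_{\cP\in\pipes(w)}\wt(\cP).
\]
\end{theorem}

\begin{example}
The set $\pipes(132)$ has two elements.
\[
\begin{tikzpicture}[x=1.5em,y=1.5em]
\draw[step=1,gray,thin](0,0)grid(3,3);
\draw[thick](0,0)rectangle(3,3);
\draw[thick,rounded corners,blue](.5,0)--(.5,2.5)--(3,2.5);
\draw[thick,rounded corners,blue](1.5,0)--(1.5,.5)--(3,.5);
\draw[thick,rounded corners,blue](2.5,0)--(2.5,1.5)--(3,1.5);
\end{tikzpicture}
\hspace{3em}
\begin{tikzpicture}[x=1.5em,y=1.5em]
\draw[step=1,gray,thin](0,0)grid(3,3);
\draw[thick](0,0)rectangle(3,3);
\draw[thick,rounded corners,blue](.5,0)--(.5,1.5)--(1.5,1.5)--(1.5,2.5)--(3,2.5);
\draw[thick,rounded corners,blue](1.5,0)--(1.5,.5)--(3,.5);
\draw[thick,rounded corners,blue](2.5,0)--(2.5,1.5)--(3,1.5);
\end{tikzpicture}
\]
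They give $\Groth_{132}=(x_2\oplus y_2)+(x_1\oplus y_1)(1+\beta(x_2\oplus y_2))$.
\end{example}

Call a BPD \mydef{reduced} if no two of its pipes cross twice. Setting $\beta=0$ yields a formula for the double Schubert polynomial $\Schub_w(\mathbf x;\mathbf y)=\mathfrak G^{(0)}_w(\mathbf x;-\mathbf y)$.

\begin{corollary}[\cite{LLS}]
\label{cor:schubert}
For every $w\in S_n$,
\[
\Schub_w(\mathbf x;\mathbf y)=\sum_{\substack{\cP\in\pipes(w)\\ \cP\text{ reduced}}}\ \prod_{(i,j)\in D(\cP)}(x_i-y_j).
\]
\end{corollary}

Our proof does not check a recurrence in $w$ for the sums over $\pipes(w)$. Instead, we write the product formula for the longest permutation in new variables $z_1,\ldots,z_n$, with one factor for each pipe entering the grid. We then push this product through the grid, one cell at a time. It comes out as a sum with one term for each BPD, and Theorem~\ref{thm:main} follows by extracting a coefficient.

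\subsection{Organization}

Section~\ref{s:background} fixes notation for the Demazure algebra and its action by divided differences. In Section~\ref{s:sweep}, we prove the three tile identities and sweep the grid. Theorem~\ref{thm:main} and its corollary are proved in Section~\ref{s:coefficients}. Section~\ref{s:comparisons} compares the argument with earlier ones and records the sources of the ideas we use.

\section{Background}
\label{s:background}

\subsection{The Demazure algebra}

Let $s_k\in S_n$ be the transposition of $k$ and $k+1$, let $\ell(w)$ be the number of inversions of $w$, and let $w_0=n\cdots2\,1$. Set $K=\mathbb Q(\beta,x_1,\ldots,x_n,y_1,\ldots,y_n)$.

The \mydef{Demazure algebra} (or $0$-Hecke algebra) $\cH$ is the $K$-algebra with generators $e_1,\ldots,e_{n-1}$, subject to $e_k^2=e_k$ and the \mydef{braid relations}
\[
e_ke_{k+1}e_k=e_{k+1}e_ke_{k+1},\qquad e_ke_l=e_le_k\quad(|k-l|>1).
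\]
It has a basis $\{e_w:w\in S_n\}$ with $e_\id=1$, in which $e_we_k$ is the element indexed by the longer of $w$ and $ws_k$, and $e_ke_w$ is the element indexed by the longer of $w$ and $s_kw$; see \cite[Chapter~7]{Humphreys}. We write $[e_w]h$ for the coefficient of $e_w$ in $h\in\cH$.

\subsection{$\beta$-double Grothendieck polynomials}
\label{s:groth}

For $f\in\mathbb Z[\beta][\mathbf x;\mathbf y]$, let
\[
\pi_if=\frac{(1+\beta x_{i+1})f-(1+\beta x_i)\,f|_{x_i\leftrightarrow x_{i+1}}}{x_i-x_{i+1}}.
\]
These operators satisfy the braid relations and $\pi_i^2=-\beta\pi_i$. Following \cite{FK}, the \mydef{$\beta$-double Grothendieck polynomials} are determined by
\[
\Groth_{w_0}=\prod_{i+j\le n}(x_i\oplus y_j),\qquad
\Groth_{ws_i}=\pi_i\Groth_w\quad\text{if } w(i)>w(i+1).
\]
We will use the abbreviations
\[
X_i=1+\beta x_i,\qquad Y_j=1+\beta y_j.
\]
In cell $(i,j)$, a blank tile has weight $X_iY_j-1$, an upward elbow has weight $X_iY_j$, and every other tile has weight $1$.

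\subsection{Divided differences in auxiliary variables}

Let $R=K[z_1^{\pm1},\ldots,z_n^{\pm1}]$, with $s_k$ acting by exchanging $z_k$ and $z_{k+1}$. Define $K$-linear operators on $R$ by
\begin{equation}
\label{eq:action}
e_kf=\frac{s_kf-f}{z_k/z_{k+1}-1},
\qquad\text{so that}\qquad
(e_k-1)f=\frac{z_kf-z_{k+1}\,s_kf}{z_{k+1}-z_k}.
\end{equation}
The $x$'s and $y$'s are scalars for these operators. Directly from \eqref{eq:action},
\begin{equation}
\label{eq:project}
e_k(f/z_k+g)=f/z_k\qquad\text{if $f$ and $g$ are symmetric in $z_k$ and $z_{k+1}$.}
\end{equation}

Let $\sigma:\mathbb Z[\beta][\mathbf x;\mathbf y]\to R$ be the substitution $x_i\mapsto(z_{n+1-i}-1)/\beta$, which sends $X_i$ to $z_{n+1-i}$. The second formula in \eqref{eq:action} says that
\begin{equation}
\label{eq:intertwine}
\sigma(\pi_if)=\beta\,(e_{n-i}-1)\,\sigma(f).
\end{equation}
The image of $\sigma$ spans $K[z_1,\ldots,z_n]$, so the operators $p_k=e_k-1$ satisfy the braid relations and $p_k^2=-p_k$ there. They commute with multiplication by $z_1\cdots z_n$, so the same relations hold on $R$. It follows that $e_k^2=e_k$, that $e_k$ and $e_l$ commute for $|k-l|>1$, and that
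\[
e_ke_le_k=1+p_k+p_l+p_kp_l+p_lp_k+p_kp_lp_k
\]
is symmetric in $k$ and $l$ for $|k-l|=1$. Thus \eqref{eq:action} makes $R$ a left $\cH$-module.

For $f\in R$ and $v\in S_n$, let $f(v)\in K$ be the value of $f$ at $(z_1,\ldots,z_n)=(X_{v(1)},\ldots,X_{v(n)})$. Evaluation at $w_0$ undoes the substitution $\sigma$. Write $f\equiv g$ if $f(v)=g(v)$ for all $v\in S_n$. Since
\begin{equation}
\label{eq:values}
(e_kf)(v)=\frac{f(vs_k)-f(v)}{X_{v(k)}/X_{v(k+1)}-1},
\end{equation}
the action of $\cH$ preserves the relation $\equiv$.

\section{Bumpless pipe dreams through a sweep of the grid}
\label{s:sweep}

\subsection{Edge functions}

For $0\le i\le n$ and $1\le j\le n+1$, let
\[
\varphi_{ij}(z)=\prod_{a=i+1}^{n}\Bigl(\frac{X_a}{z}-1\Bigr)\prod_{b=1}^{j-1}(Y_bz-1).
\]
We assign an \mydef{edge function} to each unit edge of the grid. The horizontal edge in column $j$ with $i$ rows above it receives $\varphi_{ij}(z)$. The vertical edge in row $i$ with $j-1$ columns to its left receives $(X_i/z)\,\varphi_{ij}(z)$.

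\begin{lemma}
\label{lem:tile}
Let $N,E,S,W$ be the edge functions on the north, east, south, and west sides of cell $(i,j)$, and let $t=X_iY_j$. Then
\begin{enumerate}
\item $N+E=(t-1)S$,
\item $tN+E=(t-1)W$, and
\item $e_k\bigl(N(z_k)E(z_{k+1})\bigr)=(t-1)\,W(z_k)S(z_{k+1})$ for $1\le k<n$.
\end{enumerate}
\end{lemma}

\begin{proof}
With $u=X_i/z$, the definitions give
\[
W=uS,\qquad N=(u-1)S,\qquad E=(t-u)S.
\]
Parts (1) and (2) follow at once. For (3), put $u_k=X_i/z_k$ and $u_{k+1}=X_i/z_{k+1}$. Then
\[
(u_k-1)(t-u_{k+1})=(t-1)u_k+(u_k+u_{k+1}-u_ku_{k+1}-t).
\]
Multiply by $S(z_k)S(z_{k+1})$ and apply \eqref{eq:project}.
\end{proof}

\subsection{Partial bumpless pipe dreams}

Number the cells $1,\ldots,n^2$ by going up the first column, then up the second, and so on. For $0\le m\le n^2$, let $\gamma_m$ be the path of $2n$ unit edges, running south and east from the northwest corner of the grid to the southeast corner, which separates the first $m$ cells from the others. Thus $\gamma_0$ consists of the left and bottom boundaries, and $\gamma_{n^2}$ consists of the top and right boundaries. The west and south sides of the $m$th cell are consecutive edges of $\gamma_{m-1}$. Replacing them by the north and east sides gives $\gamma_m$.
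\[
\begin{tikzpicture}[x=1.5em,y=1.5em]
\fill[gray!25](0,0)--(0,4)--(1,4)--(1,2)--(2,2)--(2,0)--cycle;
\draw[step=1,gray,thin](0,0)grid(4,4);
\draw[ultra thick](0,4)--(1,4)--(1,2)--(2,2)--(2,0)--(4,0);
\node at (1.5,2.5){$7$};
\node at (2,-.7){$\gamma_6$};
\end{tikzpicture}
\hspace{4em}
\begin{tikzpicture}[x=1.5em,y=1.5em]
\fill[gray!25](0,0)--(0,4)--(1,4)--(1,3)--(2,3)--(2,0)--cycle;
\draw[step=1,gray,thin](0,0)grid(4,4);
\draw[ultra thick](0,4)--(1,4)--(1,3)--(2,3)--(2,0)--(4,0);
\node at (1.5,2.5){$7$};
\node at (2,-.7){$\gamma_7$};
\end{tikzpicture}
\]

A \mydef{partial BPD} with $m$ tiles is a filling $\cQ$ of the first $m$ cells in which pipes match along shared edges, no pipe meets the left boundary, and every tile in the bottom row has a pipe meeting the bottom boundary. Pipes \emph{may} leave through the top boundary. Let $\wt(\cQ)$ be the product of the weights of its tiles.

Call an edge of $\gamma_m$ \mydef{occupied} if it meets a pipe of $\cQ$ or lies on the bottom boundary. As many pipes leave each tile as enter it, so $\gamma_m$ has exactly $n$ occupied edges. List them in order along $\gamma_m$. Their labels, assigned as in Section~\ref{s:bpd}, form a permutation $\partial(\cQ)$. If their edge functions are $f_1,\ldots,f_n$, we set
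\[
F_\cQ=f_1(z_1)f_2(z_2)\cdots f_n(z_n)\in R.
\]

Suppose $\cQ'$ is obtained from $\cQ$ by laying one more tile. If this tile is not a crossing, then $\partial(\cQ')=\partial(\cQ)$. If it is a crossing, whose west and south sides are the $k$th and $(k+1)$st occupied edges for $\cQ$, then it puts the labels in positions $k$ and $k+1$ in decreasing order. In that case
\begin{equation}
\label{eq:cross}
e_{\partial(\cQ')}=e_{\partial(\cQ)}\,e_k.
\end{equation}

\begin{remark}
\label{rem:word}
In a BPD $\cP$, the index $k$ in \eqref{eq:cross} is one more than the number of pipes passing strictly northwest of the crossing. These indices, taken in our order on cells, form the column reading word of \cite{Weigandt}. So \eqref{eq:cross} confirms that $\partial(\cP)$ is the Demazure product of that word.
\end{remark}

\subsection{The expansion}

Define
\[
B=\sum_{w\in S_n}\ \sum_{\cP\in\pipes(w)}\wt(\cP)\,e_w\in\cH
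\qquad\text{and}\qquad
\Delta=\prod_{1\le k<a\le n}\Bigl(\frac{X_a}{z_k}-1\Bigr)\in R.
\]

\begin{proposition}
\label{prop:expansion}
We have $\displaystyle\prod_{1\le b<k\le n}(Y_bz_k-1)\equiv B\Delta$.
\end{proposition}

\begin{proof}
Let $Z_m=\sum_\cQ\wt(\cQ)\,e_{\partial(\cQ)}F_\cQ$, summed over the partial BPDs with $m$ tiles. For $m=0$ the occupied edges are those on the bottom boundary, so
\[
Z_0=\prod_{k=1}^n\varphi_{nk}(z_k)=\prod_{b<k}(Y_bz_k-1).
\]

\noindent{\bf Claim:} If the $m$th cell is $(i,j)$ and $t=X_iY_j$, then $Z_m=(t-1)Z_{m-1}$.

Fix $\cQ$ with $m-1$ tiles. We show that the terms of $Z_m$ indexed by extensions of $\cQ$ add up to $t-1$ times the term of $Z_{m-1}$ indexed by $\cQ$. Occupied edges which are not sides of $(i,j)$ keep their positions in the list, so their factors in $F_\cQ$ do not change. There are four cases, according to which of the west and south sides of $(i,j)$ are occupied.

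\smallskip
\noindent Case 1: Neither side. The new tile is blank. It has weight $t-1$ and changes nothing else.

\smallskip
\noindent Case 2: The south side only, in position $k$. The new tile is vertical or a downward elbow, each of weight $1$. Summing over both replaces the factor $S(z_k)$ by $N(z_k)+E(z_k)$. Apply Lemma~\ref{lem:tile}(1).

\smallskip
\noindent Case 3: The west side only, in position $k$. The new tile is an upward elbow, of weight $t$, or horizontal, of weight $1$. Summing over both replaces $W(z_k)$ by $tN(z_k)+E(z_k)$. Apply Lemma~\ref{lem:tile}(2).

\smallskip
\noindent Case 4: Both sides, in positions $k$ and $k+1$. The new tile is a crossing, of weight $1$. The operator $e_k$ commutes with multiplication by the other $n-2$ factors. So by \eqref{eq:cross}, the effect is to replace $W(z_k)S(z_{k+1})$ by $e_k\bigl(N(z_k)E(z_{k+1})\bigr)$. Apply Lemma~\ref{lem:tile}(3).

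\smallskip
This proves the claim. Hence $Z_{n^2}=c\,Z_0$, where $c=\prod_{i,j=1}^n(X_iY_j-1)$ is a nonzero scalar.

Now let $\cQ$ have $n^2$ tiles. If an edge of the top boundary is occupied, say in position $k$, then $F_\cQ$ has the factor $\prod_{a=1}^n(X_a/z_k-1)$. Thus $F_\cQ\equiv0$, and so $e_{\partial(\cQ)}F_\cQ\equiv0$. The remaining $\cQ$ have all $n$ edges of the right boundary occupied, so they are exactly the BPDs. For each of them,
\[
F_\cQ=\prod_{k=1}^n\frac{X_k}{z_k}\,\varphi_{k,n+1}(z_k)
=\frac{X_1\cdots X_n}{z_1\cdots z_n}\cdot\prod_{b,k=1}^n(Y_bz_k-1)\cdot\Delta\equiv c\,\Delta.
\]
Therefore $c\,Z_0=Z_{n^2}\equiv c\,B\Delta$, and we cancel $c$.
\end{proof}

\begin{example}
For $n=2$, we have $B=1+(X_1Y_1-1)e_1$, $\Delta=X_2/z_1-1$, and $e_1\Delta=X_2/z_1$. So $B\Delta=X_1X_2Y_1/z_1-1\equiv Y_1z_2-1$, because $z_1z_2\equiv X_1X_2$.
\end{example}

\section{Extracting coefficients}
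\label{s:coefficients}

\subsection{Preliminaries}

The following standard facts recover the coefficients of $h\in\cH$ from the values of $h\Delta$.

\begin{lemma}
\label{lem:coefficient}
Let $h\in\cH$.
\begin{enumerate}
\item $(h\Delta)(w_0)=[e_{w_0}]h$.
\item If $\ell(s_kv)<\ell(v)$, then $[e_v]\bigl((e_k-1)h\bigr)=[e_{s_kv}]h$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\Delta(v)\neq0$, then $v(k)\le k$ for all $k$, so $v=\id$. By \eqref{eq:values} and induction on $\ell(w)$,
\begin{equation}
\label{eq:support}
(e_w\Delta)(v)=0\qquad\text{whenever }\ell(v)>\ell(w).
\end{equation}
It remains to show that $(e_{w_0}\Delta)(w_0)=1$. Put $d(v)=(e_{v^{-1}}\Delta)(v)$. If $v(k)>v(k+1)$, then $e_{v^{-1}}=e_ke_{(vs_k)^{-1}}$, so \eqref{eq:values} and \eqref{eq:support} give
\[
d(v)=\frac{d(vs_k)}{X_{v(k)}/X_{v(k+1)}-1}.
\]
Sorting $w_0$ to the identity by such steps exchanges each pair of values $a>b$ exactly once. Hence $d(w_0)=\Delta(\id)\big/\prod_{b<a}(X_a/X_b-1)=1$.

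(2) We have $e_ke_w=e_v$ exactly when $w\in\{v,s_kv\}$. So $[e_v](e_kh)=[e_v]h+[e_{s_kv}]h$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Write $w=w_0s_{i_1}\cdots s_{i_r}$ with $r=\ell(w_0)-\ell(w)$, so that $\Groth_w=\pi_{i_r}\cdots\pi_{i_1}\Groth_{w_0}$. Set $k_j=n-i_j$. Since $w_0s_i=s_{n-i}w_0$, we also have $w=s_{k_1}\cdots s_{k_r}w_0$. By the choice of $r$, each of these $r$ left multiplications lowers the length.

By Proposition~\ref{prop:expansion},
\[
\sigma\bigl(\beta^{\ell(w_0)}\Groth_{w_0}\bigr)=\prod_{i+j\le n}(Y_jz_{n+1-i}-1)\equiv B\Delta.
\]
Applying \eqref{eq:intertwine} $r$ times gives
\[
\sigma\bigl(\beta^{\ell(w)}\Groth_w\bigr)\equiv(e_{k_r}-1)\cdots(e_{k_1}-1)B\Delta.
\]
Evaluate at $w_0$, which undoes $\sigma$. Using part (1) of Lemma~\ref{lem:coefficient} once and then part (2) $r$ times, we obtain
\begin{align*}
\beta^{\ell(w)}\Groth_w
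&=[e_{w_0}]\bigl((e_{k_r}-1)\cdots(e_{k_1}-1)B\bigr)\\
&=[e_{s_{k_1}\cdots s_{k_r}w_0}]B
=\sum_{\cP\in\pipes(w)}\wt(\cP).\qedhere
\end{align*}
\end{proof}

\subsection{The case of double Schubert polynomials}

\begin{proof}[Proof of Corollary~\ref{cor:schubert}]
Let $\cP\in\pipes(w)$. A pipe which enters in column $j$ and leaves in row $i$ visits $(n-i)+(n-j)+1$ cells. The $n$ pipes therefore make $n^2$ visits in total, so $\cP$ has exactly $|D(\cP)|$ crossing tiles. By \eqref{eq:cross}, this number is at least $\ell(w)$. Equality holds exactly when every crossing increases the length, that is, when no two pipes cross twice. So at $\beta=0$, the polynomial $\beta^{-\ell(w)}\wt(\cP)$ becomes $\prod_{(i,j)\in D(\cP)}(x_i+y_j)$ if $\cP$ is reduced, and vanishes otherwise. Now replace $\mathbf y$ by $-\mathbf y$.
\end{proof}

\section{Comparisons with earlier work}
\label{s:comparisons}

\subsection{Other proofs}

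Weigandt's proof \cite{Weigandt} follows an outline of Lascoux \cite{Lascoux}. It develops inflation on alternating sign matrices, identifies keys with Demazure products, and constructs a bijection realizing the transition equation. The transition equation itself is proved separately, by a double induction.

The shortest earlier proof of Theorem~\ref{thm:main} that we know is that of Buciumas and Scrimshaw \cite{BS}. They view BPDs as states of a colored lattice model and introduce a second table of weights, the $R$-matrix. The train argument then gives the divided difference recurrence, and the initial condition is checked separately. The key step is the Yang--Baxter equation \cite[Proposition~3.2]{BS}. This is an identity between two three-vertex partition functions for every coloring of six boundary edges, and it is verified in SageMath \cite[Appendix~A]{BS}. Fan, Guo, and Xiong \cite{FGX} obtain Theorem~\ref{thm:main} as a special case of a product rule, which they prove using two Yang--Baxter equations.

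In our argument, Lemma~\ref{lem:tile} takes the place of the Yang--Baxter equation. It concerns one cell, involves no colors and no $R$-matrix, and is proved in full by two displayed lines. We also never need to determine $\pipes(w)$ for any particular $w$.

Further proofs are known for specializations of the formula. Huang, Shimozono, and Yu \cite{HSY} treat $\mathbf y=0$ by a bijection with compatible pairs. For $\beta=0$, there are proofs by Huang \cite{Huang} through Monk's rule, by Knutson and Udell \cite{KU} through hybrid pipe dreams, and by Knutson and Zinn-Justin \cite{KZJ} through generic pipe dreams. Unlike several of these, our proof does not produce a bijection.

\subsection{Sources of the method}

Collecting all Schubert or Grothendieck polynomials into one element of a degenerate Hecke algebra, as we do with $B$, is the idea of Fomin and Stanley \cite{FS} and Fomin and Kirillov \cite{FK}. The evaluations $f(v)$ and the triangularity \eqref{eq:support} belong to the localization theory of Kostant and Kumar \cite{KK}. Reading off coefficients with divided differences is Newton interpolation in the sense of Lascoux and Sch\"utzenberger \cite{LS85}. Passing a product of edge data through a vertex of a lattice model is in the spirit of Baxter's pair propagation \cite{Baxter}.

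Once Theorem~\ref{thm:main} is known, Proposition~\ref{prop:expansion} is a form of the Cauchy identity for Grothendieck polynomials; compare \cite{FK}. For single Schubert polynomials, Xiong \cite{Xiong} deduced the BPD formula from an identity of Cauchy type, which he proved using a Yang--Baxter equation and ordinary pipe dreams. Also for single Schubert polynomials, Yu \cite{Yu} gave a BPD analogue of the Fomin--Stanley construction in the Fomin--Kirillov algebra. What we have not found in earlier work is the choice of edge functions in Section~\ref{s:sweep} and the resulting cell-by-cell proof of Proposition~\ref{prop:expansion}.

\end{document}
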